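# Sharp Sparsistency Rates for the Graphical Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** The graphical Lasso is the standard convex estimator of a sparse Gaussian graphical model. Under the irrepresentability condition, Ravikumar, Wainwright, Raskutti and Yu proved that it recovers a graph of degree $d$ on $p$ vertices from order $d^2\log p$ samples, whereas neighborhood selection needs only $d\log p$. We settle whether this gap comes from the analysis or from the estimator. The usual certificate is the first term of an expansion of the optimality condition in the regularization parameter, and we show that the second term can dictate the sample size. On a class of irrepresentable, walk-summable models with edge weights at least $\theta$, the sample complexity of signed support recovery is exactly of order $\min(d,1/\theta)^2\,\theta^{-2}\log p$, with optimal tuning. This is $d^2\log p$ when $\theta\asymp d^{-1/2}$ and $d^4\log p$ when $\theta\asymp 1/d$. On one explicit model, the graphical Lasso needs order $\theta^{-4}\log p$ samples while neighborhood selection succeeds with order $\theta^{-2}\log p$. We also give a condition on walks under which the graphical Lasso attains the latter rate.

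## 1 Introduction

The zeros of a Gaussian precision matrix encode conditional independence, and estimating them is a basic task of high-dimensional statistics. Two convex methods dominate. Neighborhood selection runs one Lasso regression per variable. The graphical Lasso penalizes the joint likelihood and returns a single positive definite matrix. Both are *sparsistent*, meaning that they recover the true support, under an irrepresentability condition. Their known guarantees, however, depend differently on the degree of the graph. This paper shows that the difference is real and is caused by the non-quadratic nature of the log-determinant loss.

### 1.1 Previous Works

**Sparse precision matrices.** Neighborhood selection is due to Meinshausen and Bühlmann (2006). The graphical Lasso is due to Yuan and Lin (2007), Banerjee et al. (2008) and Friedman et al. (2008). Rothman et al. (2008) bound its Frobenius error under eigenvalue conditions alone. Their bound, and its refinements by Janková and van de Geer (2018) and Wang and Allen (2021), involve the total number of edges. Meinshausen (2008) showed that without irrepresentability the graph can be missed at every sample size.

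**The degree gap.** For the Lasso, Wainwright (2009) gives the sample size $(d+\theta^{-2})\log p$ under irrepresentability, spectral bounds and a bound on the bias. Order $\theta^{-2}\log p$ is necessary for any method (Wang et al., 2010). The closest work to ours is Ravikumar et al. (2011), who obtain $(d^2+\theta^{-2})\log p$ for the graphical Lasso, with constants depending on two $\ell_\infty$ operator norms. They point out the gap with neighborhood selection, and their simulations on stars suggest that the exponent 2 is conservative. Graczyk et al. (2025) sharpen the constants and treat other penalties. To our knowledge, no lower bound separating the two methods under irrepresentability was known.

**Certificates for non-quadratic losses.** Irrepresentability goes back to Fuchs (2004) and Zhao and Yu (2006), and Lee et al. (2015) extend it to smooth losses. Our starting point is the analysis of inverse optimal transport by Andrade, Peyré and Poon (2023). They obtain the certificate from the Hessian of the loss, as the limit of the rescaled optimality vector when $\lambda\to0$. They then fix $\lambda$ below a threshold and take $n\gtrsim\lambda^{-2}$. One Gaussian limit of their certificate is that of the graphical Lasso. They do not quantify the threshold. We compute it by continuing the expansion one order further.

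**Walk-summable models.** We expand covariances as sums over walks, following Malioutov et al. (2006). Walk-summability is a common assumption in structure learning (Anandkumar et al., 2012; Kelner et al., 2020).

### 1.2 Contributions

Our main results are Theorems 4 and 5. Theorem 4 determines the sample complexity of the graphical Lasso on an irrepresentable, walk-summable class, up to absolute constants and in both $d$ and $\theta$. Theorem 5 separates it from neighborhood selection on a model where the first-order certificate predicts success. In particular, $d^2\log p$ cannot be improved to $d^\gamma\log p$ with $\gamma<2$ under Lasso-type assumptions.

The upper bound (Theorem 3) holds for every well-conditioned irrepresentable model. It uses the primal–dual witness and fixed-point method of Ravikumar et al. (2011), with an operator norm control of the remainder. Proposition 7 identifies models, including stars, on which the optimal rate $\theta^{-2}\log p$ is attained. Proofs are in the appendices.

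## 2 The graphical Lasso

For a matrix $X$, we write $|X|$ for its entrywise absolute value, $\|X\|$ for its operator norm and $\|X\|_\infty$ for its largest absolute entry. The symbol $\le$ between matrices is entrywise. Constants in $O(\cdot)$ are absolute.

**The model.** We observe $n$ independent samples from $\mathcal N(0,\Sigma)$ in $\mathbb R^p$, with empirical second moment matrix $\hat\Sigma$. Let $\Theta=\Sigma^{-1}$, and let $S$ be its support, diagonal included. The off-diagonal pairs of $S$ are the *edges*. Degrees are at most $d$, and $|\Theta_{ij}|\ge\theta$ on edges. The map $\Pi$ sets the entries outside $S$ to zero. The matrix $Z$ is $\operatorname{sign}(\Theta)$ with its diagonal set to zero.

**The estimator.** For $\lambda>0$,
$$\hat\Theta_\lambda=\operatorname*{argmin}_{A\succ0}\ \operatorname{tr}(\hat\Sigma A)-\log\det A+\lambda\sum_{i\ne j}|A_{ij}|.$$
The minimizer exists and is unique when $\hat\Sigma$ has positive diagonal (Ravikumar et al., 2011). It is characterized by
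$$\hat\Theta_\lambda^{-1}=\hat\Sigma+\lambda\hat Z,\tag{KKT}$$
where $\hat Z$ has zero diagonal, $\|\hat Z\|_\infty\le1$, and $\hat Z$ agrees with $\operatorname{sign}(\hat\Theta_\lambda)$ at the nonzero off-diagonal entries of $\hat\Theta_\lambda$. We call $\hat\Theta_\lambda$ *sign consistent* if $\operatorname{sign}(\hat\Theta_\lambda)=\operatorname{sign}(\Theta)$.

**Neighborhood selection.** For each vertex $r$, one minimizes $\frac12\beta^\top\hat\Sigma\beta-(\hat\Sigma\beta)_r+\lambda\|\beta\|_1$ subject to $\beta_r=0$.

### 2.1 Assumptions

On matrices supported on $S$, the Hessian of the loss is the positive definite operator $\Gamma(D)=\Pi(\Sigma D\Sigma)$. Set
$$\mathcal E(Y)=\Sigma\,\Gamma^{-1}(Y)\,\Sigma,\qquad \kappa=\max_Y\|\Gamma^{-1}Y\|_\infty,\qquad K=\max_Y\|\Gamma^{-1}Y\|,$$
where the maxima are over $Y$ supported on $S$ with $\|Y\|_\infty\le1$. Note that $\kappa\le K$ and that $\mathcal E(Y)=Y$ on $S$.

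**Assumption 1** (irrepresentability; Ravikumar et al., 2011). *For some $\alpha\in(0,1]$, we have $|\mathcal E(Y)_{ij}|\le(1-\alpha)\|Y\|_\infty$ for all $(i,j)\notin S$ and all $Y$ supported on $S$.*

Let $\mathcal W(p,d,\theta)$ be the class of matrices $\Theta=I-R$ such that:

- $R$ is symmetric with zero diagonal, and $\||R|\|\le1/3$;
- degrees are at most $d$, and edge weights are at least $\theta$ in absolute value;
- Assumption 1 holds with $\alpha=1/2$.

Their eigenvalues lie in $[2/3,4/3]$.

The constants of Ravikumar et al. depend on $\kappa$ and on the largest row sum $\kappa_\Sigma$ of $|\Sigma|$. We do not assume that these are bounded, because the question would then be empty. Indeed, $D=e_ie_i^\top\Theta+\Theta e_ie_i^\top$ is supported on $S$, and $\Sigma D\Sigma=\Sigma e_ie_i^\top+e_ie_i^\top\Sigma$. Since $\Gamma^{-1}$ is self-adjoint, its $\ell_1\to\ell_1$ norm is $\kappa$, so $\|\Theta e_i\|_1\le\kappa\kappa_\Sigma$. A vertex of degree $d$ therefore forces $d\le\kappa\kappa_\Sigma/\theta$, and the term $d^2$ is absorbed by $\theta^{-2}$.

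### 2.2 The finite sample problem

We use Bernstein's inequality (Vershynin, 2018, Section 2.8) in the following form. For centered jointly Gaussian $U,V$ with variances at most $M$, and $0<t\le1$,
$$\mathbb P\Big(\Big|\tfrac1n\textstyle\sum_iU_iV_i-\mathbb E UV\Big|>Mt\Big)\le2e^{-c_0nt^2},\tag{1}$$
with $c_0>0$ absolute.

Let $Z'$ be symmetric and supported on $S$. The *oracle equation* asks for a symmetric $\Delta$ supported on $S$, with $\Theta+\Delta\succ0$, such that $\Pi(\Theta+\Delta)^{-1}=\Pi(\hat\Sigma+\lambda Z')$. Equivalently,
$$\Delta=\Gamma^{-1}\Pi\big(\Sigma-\hat\Sigma-\lambda Z'+Q(\Delta)\big),\qquad Q(\Delta)=(\Theta+\Delta)^{-1}-\Sigma+\Sigma\Delta\Sigma.\tag{O}$$
By strict convexity of $-\log\det$, it has at most one solution. Two consequences of (KKT) are used throughout.

- If $\hat\Theta_\lambda$ has support $S$, then $\hat\Theta_\lambda-\Theta$ solves (O) with $Z'=\Pi\hat Z$.
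- Suppose the solution for $Z'=Z$ preserves the signs of $\Theta$, and $|(\Theta+\Delta)^{-1}-\hat\Sigma|\le\lambda$ outside $S$. Then $\hat\Theta_\lambda=\Theta+\Delta$.

## 3 The certificate for sparsistency

**Definition.** Let $D^\circ=-\Gamma^{-1}Z$. The *first-order* and *second-order certificates* are
$$z=\mathcal E(Z)=-\Sigma D^\circ\Sigma,\qquad z'=z\Theta z-\mathcal E\big(\Pi(z\Theta z)\big).$$

The constant $K$ controls the size of both, and it can be bounded independently of $p$.

**Proposition 1.** *(a) If Assumption 1 holds and $\|\Theta\|\le M$, then $\kappa\le M^2(d+1)$ and $K\le M^2(d+1)^2$. (b) If $\Theta\in\mathcal W(p,d,\theta)$, then $K\le8\big(1+\min(d,1/\theta)\big)$.*

On our class, Assumption 1 also implies the irrepresentability condition of neighborhood selection.

**Proposition 2.** *Let $\Theta\in\mathcal W(p,d,\theta)$, and let $r$ be a vertex with neighborhood $N$. Then $\|\Sigma_{jN}\Sigma_{NN}^{-1}\|_1\le1/2$ for all $j\notin N\cup\{r\}$.*

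### 3.1 Intuition behind the second-order certificate

Take $\hat\Sigma=\Sigma$ and $Z'=Z$. Expanding (O) for a fixed model gives $\Delta=\lambda D^\circ+O(\lambda^2)$ and
$$\lambda^{-1}\big((\Theta+\Delta)^{-1}-\Sigma\big)=z+\lambda z'+O(\lambda^2),$$
with model-dependent constants. The left side must stay in $[-1,1]$ outside $S$. Assumption 1 constrains only $z$. For a quadratic loss there is no further term, but here $z'$ can be of order $K^2$. This forces $\lambda\lesssim K^{-2}$. Since $\lambda$ must also dominate the noise level $\sqrt{\log p/n}$, one expects $n\gtrsim K^4\log p$.

## 4 Sample complexity bounds

**Theorem 3.** *Suppose that $\Theta$ has spectrum in $[1/M,M]$ and satisfies Assumption 1. Then $\hat\Theta_\lambda$ is sign consistent whenever*
$$\frac8\alpha\|\hat\Sigma-\Sigma\|_\infty\le\lambda\le\min\Big(\frac{\alpha}{64M^3K^2},\frac{\theta}{3\kappa}\Big).$$
*Consequently, $n\ge C(M,\alpha)(K^4+\kappa^2\theta^{-2})\log p$ samples suffice with probability at least $1-1/p$.*

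By Proposition 1(a), order $(d^8+d^2\theta^{-2})\log p$ samples always suffice under these hypotheses. On $\mathcal W$, the bound of Theorem 3 is sharp.

**Theorem 4.** *There is an absolute constant $C$ with the following property. Let $d\ge C$, $\theta\le1/C$ and $k_*=\min(d,1/\theta)$.*

*(i) If $n\ge Ck_*^2\theta^{-2}\log p$, there is $\lambda$, depending only on $d$ and $\theta$, such that for every $\Theta\in\mathcal W(p,d,\theta)$ the estimator $\hat\Theta_\lambda$ is sign consistent with probability at least $1-1/p$.*

*(ii) If $p\ge k_*^C$ and $\log p\le n\le C^{-1}k_*^2\theta^{-2}\log p$, there is $\Theta\in\mathcal W(p,d,\theta)$ for which, with probability at least $1-Cp^{-1/C}$, no $\lambda>0$ is sign consistent.*

The model behind (ii) has a large first-order bias $D^\circ$, a difficulty that also affects the Lasso. The next theorem removes this explanation. In its model, $\Theta+\lambda D^\circ$ has the correct edge signs for all $\lambda<\theta/2$, so the first-order analysis predicts the rate $\theta^{-2}\log p$.

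**Theorem 5.** *There is an absolute constant $C$ with the following property. For $\theta\le1/C$ and $p\ge\theta^{-C}$, there is $\Theta\in\mathcal W(p,\lfloor1/\theta\rfloor,\theta)$, with $|D^\circ_{ij}|\le2|\Theta_{ij}|/\theta$ on all edges, such that:*

*(i) If $\log p\le n\le C^{-1}\theta^{-4}\log p$, then with probability at least $1-Cp^{-1/C}$ the support of $\hat\Theta_\lambda$ differs from $S$ for every $\lambda>0$.*

*(ii) If $n\ge C\theta^{-2}\log p$, then with probability at least $1-1/p$ neighborhood selection with $\lambda=\theta/5$ recovers every signed neighborhood.*

This model belongs to $\mathcal W(p,d,\theta)$ for all $d\ge1/\theta$. For $\theta\asymp d^{-1/2}$, the two methods use $d^2\log p$ and $d\log p$ samples respectively. For $\theta\asymp1/d$, they use $d^4\log p$ and $d^2\log p$. Both lower bounds hold simultaneously for all $\lambda$, so they cover any data-driven tuning.

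**Main idea behind Theorem 5.** Expand $\Sigma=\sum_\ell R^\ell$ as a sum over walks. Then $z_{ij}$ is a sum over walks with one marked step, whose weight is replaced by an entry of $D^\circ\approx\operatorname{sign}(R)$. The term $z\Theta z$ is a sum over walks with two marked steps.

We use triples of edges with weights proportional to $(2,-1,-1)$. These weights sum to zero, but their signs do not. Two vertices are placed so that every walk between them crosses two such triples. With one mark, the other triple cancels and $z$ vanishes. With two marks, nothing cancels and $z'$ has order $\theta^{-2}$.

## 5 Models with controlled walks

Let $\Theta=I-R$, with $R$ symmetric and of zero diagonal. An *envelope* is a triple $(P,\varepsilon,\omega)$ in which $P\ge|R|$ is symmetric with the same support as $R$, its nonzero entries are at least $\omega$, $\|P\|\le\varepsilon$, and $\omega\le\varepsilon\le1/100$. Put $B=\varepsilon I+P$ and $\|X\|_B=\max_{(i,j)\in S}|X_{ij}|/B_{ij}$. A pair $(i,j)$ is *tame* if
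$$(P^\ell)_{ij}\le\varepsilon^{\ell-1}\max(B_{ij},\omega)\qquad\text{for all }\ell\ge2.$$
Diagonal pairs are always tame.

**Lemma 6.** *Suppose all edges are tame.*

*(a) Let $Y$ be supported on $S$ with $\|Y\|_\infty\le1$. Then $\|\Gamma^{-1}Y\|_B\le2/\omega$ and $\|\Gamma^{-1}Y-Y\|_B\le6\varepsilon/\omega$. Moreover, $|\mathcal E(Y)_{ij}|\le6\varepsilon$ at every tame pair outside $S$.*

*(b) Let $\nu=\|\hat\Sigma-\Sigma\|_\infty$, and assume $4\nu\le\lambda\le\omega/2$ and $\|Z'\|_\infty\le1$. Then (O) has a solution, with*
$$\|\Delta\|_B\le\frac{3\lambda}{2\omega},\qquad\|\Delta+\lambda\Gamma^{-1}Z'\|_B\le\frac{2\nu}{\omega}+\frac{\lambda^2}{\omega^2}.$$
*Moreover, $|(\Theta+\Delta)^{-1}-\hat\Sigma|_{ij}<\lambda$ at every tame pair outside $S$.*

**Proposition 7.** *If $(|R|,\varepsilon,\theta)$ is an envelope and all pairs are tame, then $\hat\Theta_\lambda$ is sign consistent whenever $4\|\hat\Sigma-\Sigma\|_\infty\le\lambda\le\theta/2$. Hence order $\theta^{-2}\log p$ samples suffice, whatever the degree.*

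**Interpretation.** Consider a forest with weights $\pm\theta$ and $\||R|\|\le\varepsilon/2$. Every walk between two distinct vertices uses a fixed edge of the path joining them. So $(|R|^\ell)_{ij}\le\ell\theta(\varepsilon/2)^{\ell-1}$, and all pairs are tame. A star with $d$ leaves and $\theta=1/(200\sqrt d)$ is therefore recovered from order $d\log p$ samples. Simulations on stars cannot reveal the worst case.

### 5.1 Two extremal models

Fix a small absolute constant $c>0$ and an integer $k\ge c^{-10}$. Let $i,j,l\in\{1,\dots,k\}$, $s,t\in\{1,2,3\}$, and $w=(2,-1,-1)$.

Both models have two *sides* $\sigma\in\{1,2\}$. Each side is a tree with a root $u^\sigma$, children $a^\sigma_i$ and grandchildren $b^\sigma_{ilt}$, and
$$R(u^\sigma,a^\sigma_i)=R(a^\sigma_i,b^\sigma_{ilt})=c/\sqrt k.$$
The *crossing pairs* are $\{u^1,u^2\}$ and $\{u^\sigma,a^{\sigma'}_i\}$ with $\sigma\ne\sigma'$.

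**Model I.** Add middle vertices $m_{jl}$, with $R(b^\sigma_{ilt},m_{jl})=cw_t/k$. Let $P=|R|$.

**Model II.** There are no middle vertices. Set $R(b^1_{ilt},b^2_{jls})=cw_tw_s/k$, and set $R=\theta$ on the crossing pairs, where $0<\theta\le c/k$. Let $P=c$ on $\{u^1,u^2\}$, $P=c/\sqrt k$ on the other crossing pairs, and $P=|R|$ elsewhere.

Both models have degree at most $6k$ and at most $11k^2$ vertices. We take $\varepsilon=6000c$ and $\omega=c/k$.

**Proposition 8.** *For $c$ small enough, the following hold.*

*(a) In both models, $(P,\varepsilon,\omega)$ is an envelope, and Assumption 1 holds with $\alpha=1/2$. All pairs are tame, except possibly the crossing pairs of Model I.*

*(b) In Model I, $\Sigma_{u^1u^2}=0$, and $(\Sigma X\Sigma)_{u^1u^2}=0$ for every $X$ supported on $S$. Moreover,*
$$z'_{u^1u^2}=(\Sigma D^\circ\Sigma D^\circ\Sigma)_{u^1u^2}\ge c^4k^2/2.$$

*(c) In Model II, $D^\circ_{u^1u^2}\ge c^4k/2$.*

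**Interpretation.** Model I satisfies the hypothesis of Proposition 7 at all but the crossing pairs. There, irrepresentability holds by exact cancellation, and this cancellation does not survive at second order.

## Conclusion

The degree gap between the graphical Lasso and neighborhood selection is a property of the estimator. On irrepresentable walk-summable models, we have determined its sample complexity up to absolute constants, which we did not optimize. The lower bounds require $p$ to be a large power of $\min(d,1/\theta)$.

One finer question remains. If walk-summability is replaced by spectral bounds alone, the worst-case sample size at $\theta\asymp1/d$ lies between $d^4\log p$ and $d^8\log p$. We do not know the exact exponent in that larger class.

## A Proofs for Section 3

### A.1 Proof of Proposition 1

Let $Y$ be supported on $S$ with $\|Y\|_\infty\le1$. Put $E=\mathcal E(Y)$ and $D=\Gamma^{-1}Y=\Theta E\Theta$.

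(a) Assumption 1 gives $\|E\|_\infty\le1$. Hence $|D_{ij}|\le\|\Theta e_i\|_1\|\Theta e_j\|_1\le M^2(d+1)$. Each row and column of $D$ has at most $d+1$ nonzero entries, so $\|D\|\le M^2(d+1)^2$.

(b) The matrix $D=E-RE-ER+RER$ vanishes outside $S$, and $E=Y$ on $S$. Therefore
$$|E|\le\mathbf 1_S+|R||E|+|E||R|+|R||E||R|.$$
The operator norm is monotone on nonnegative matrices, so $\||E|\|\le\|\mathbf 1_S\|+\frac79\||E|\|$. It follows that $\|D\|\le(\frac43)^2\cdot\frac92\|\mathbf 1_S\|=8\|\mathbf 1_S\|$. Finally, $\|\mathbf 1_S\|\le1+d$ and $\mathbf 1_S\le I+|R|/\theta$. ∎

### A.2 Proof of Proposition 2

Fix $v\in[-1,1]^N$. Choose $x$ supported on $N\cup\{r\}$ such that $y=\Sigma x$ satisfies $y_N=v$ and $y_r=0$. For $j\notin N\cup\{r\}$, the variables $j$ and $r$ are independent given $N$. Hence $y_j=\Sigma_{jN}\Sigma_{NN}^{-1}v$.

The matrix $e_rx^\top+xe_r^\top$ is supported on $S$. So $E=\Sigma e_ry^\top+ye_r^\top\Sigma$ satisfies $E=\mathcal E(\Pi E)$. We have $E_{rj}=\Sigma_{rr}y_j$ for all $j$. Since $\|\Sigma-I\|\le1/2$ and $\Sigma_{rr}\ge1$, all other entries are at most $\Sigma_{rr}\|y\|_\infty$ in absolute value.

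Assumption 1 now gives $|y_j|\le\|y\|_\infty/2$ for $j\notin N\cup\{r\}$. Thus $\|y\|_\infty\le1$ and $|y_j|\le1/2$. Maximizing over $v$ proves the claim. ∎

## B Proof of Theorem 3

Let $Y$ be symmetric and supported on $S$, with $\|Y\|_\infty\le2\lambda$, and put $\Delta=\Gamma^{-1}Y$. The eigenvalues of $\Gamma$ are at most $M^2$, so $K\ge M^{-2}$ and $\|\Delta\|\le2K\lambda\le1/(2M)$. Since $Q(\Delta)=\Sigma\Delta\Sigma\Delta(\Theta+\Delta)^{-1}$,
$$\|Q(\Delta)\|\le8M^3K^2\lambda^2\le\alpha\lambda/8.$$
The continuous map $Y\mapsto\Pi(\Sigma-\hat\Sigma-\lambda Z+Q(\Gamma^{-1}Y))$ therefore has values of sup norm at most $(1+\alpha/4)\lambda$. By Brouwer's theorem it has a fixed point $Y$, and $\Delta=\Gamma^{-1}Y$ solves (O).

Outside $S$,
$$|(\Theta+\Delta)^{-1}-\hat\Sigma|=|\Sigma-\hat\Sigma-\mathcal E(Y)+Q(\Delta)|\le\frac{\alpha\lambda}4+(1-\alpha)\Big(1+\frac\alpha4\Big)\lambda<\lambda.$$
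Also $\|\Delta\|_\infty\le2\kappa\lambda<\theta$, so signs are preserved. This proves sign consistency. The sample size follows from (1) and a union bound, taking $\lambda$ equal to the upper endpoint. ∎

## C Proofs for Section 5

### C.1 Proofs of Lemma 6 and Proposition 7

Let $B^+=\max(B,\omega)$ entrywise. It equals $B$ on $S$ and $\omega$ elsewhere. At a tame pair, $(P^\ell)_{ij}\le\varepsilon^{\ell-1}B^+_{ij}$ also holds for $\ell=0,1$. So any power series $F$ with nonnegative coefficients satisfies $F(P)_{ij}\le\varepsilon^{-1}F(\varepsilon)B^+_{ij}$ there.

Let $X$ be supported on $S$ with $\|X\|_B\le t$. Then $|X|\le tB$, and $\|X\|\le2\varepsilon t$. Expanding $\Sigma=\sum_\ell R^\ell$ and, for $t\le1$, $Q(X)=\sum_{j\ge2}(-\Sigma X)^j\Sigma$, we get
$$|\Sigma X\Sigma-X|\le tB\big((I-P)^{-2}-I\big),\qquad|Q(X)|\le\sum_{j\ge2}t^jB^j(I-P)^{-j-1}.$$
Evaluating these series at $\varepsilon\le1/100$ gives, at every tame pair,
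$$|\Sigma X\Sigma-X|\le5\varepsilon tB^+,\qquad|Q(X)|\le5\varepsilon t^2B^+.\tag{2}$$

(a) By (2), $\Gamma-\mathrm{Id}$ has norm at most $5\varepsilon\le1/20$ for $\|\cdot\|_B$. So $\Gamma^{-1}$ has norm at most $20/19$. Since $\|Y\|_B\le1/\omega$, the three claims follow from (2) applied to $X=\Gamma^{-1}Y$.

(b) Let $t=3\lambda/(2\omega)\le3/4$. On the ball of symmetric matrices with $\|\Delta\|_B\le t$, the right side of (O) has norm at most
$$\tfrac{20}{19}\big(\tfrac{5\lambda}{4\omega}+5\varepsilon t^2\big)\le t.$$
Brouwer's theorem gives a solution, and $\Theta+\Delta\succ0$ because $\|\Delta\|\le2\varepsilon$. Its distance to $-\lambda\Gamma^{-1}Z'$ is at most $\frac{20}{19}(\nu/\omega+5\varepsilon t^2)$, which gives the second bound. At a tame pair outside $S$, (2) gives
$$|(\Theta+\Delta)^{-1}-\hat\Sigma|_{ij}\le\nu+10\varepsilon t\omega<\lambda.$$

Under the hypotheses of Proposition 7, $|\Delta_{ij}|\le\frac34|\Theta_{ij}|$ on edges. So signs are preserved, and (b) yields sign consistency. The sample size follows from (1). ∎

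### C.2 Proof of Proposition 8

**Walk bounds.** Let *block* $l$ consist of the $7k$ vertices $b^\sigma_{ilt}$ and $m_{jl}$ with that value of $l$. In both models $P\le\bar P$, where $\bar P$ has the following nonzero entries:

- $c$ between the two roots;
- $c/\sqrt k$ between any root and any child, and between a child and its own grandchildren;
- $4c/k$ between distinct vertices of a block.

Define three families of vectors:

- $f$ equals $1$ on roots, $k^{-1/2}$ on children and $1/k$ on blocks;
- $g_{\sigma i}$ equals $1$ at $a^\sigma_i$, $k^{-1/2}$ at the vertices $b^\sigma_{ilt}$, and zero elsewhere;
- $h_l$ equals $k^{-1/2}$ on block $l$, and zero elsewhere.

Counting neighbors gives
$$\bar Pf\le29cf,\qquad\bar Pg_{\sigma i}\le3cg_{\sigma i}+\frac{12c}{\sqrt k}f,\qquad\bar Ph_l\le28ch_l+\frac{3c}{\sqrt k}f.$$
We also have $\sum_{\sigma,i} g_{\sigma i}\le\sqrt kf$ and $\sum_lh_l\le\sqrt kf$. The first inequality gives $\|P\|\le29c$ by Schur's test, so $(P,\varepsilon,\omega)$ is an envelope.

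Set $H=ff^\top+\sum_{\sigma,i} g_{\sigma i}g_{\sigma i}^\top+\sum_lh_lh_l^\top$. Then $\bar P\le4cH$ and $\bar PH\le44cH$. Hence
$$P^\ell\le(44c)^\ell H\qquad(\ell\ge1).\tag{3}$$
On every edge of either model, $H\le3P/c$. At every off-diagonal pair that is neither an edge nor a crossing pair, $H\le3/k=3\omega/c$. At all these pairs, (3) is at most $132(44c)^{\ell-1}B^+\le\varepsilon^{\ell-1}B^+$, so they are tame.

**Irrepresentability.** Lemma 6(a) handles all tame non-edges. It remains to treat the crossing pairs of Model I.

Let $T^\sigma$ be the space of vectors supported on side $\sigma$ and constant on each triple $\{b^\sigma_{il1},b^\sigma_{il2},b^\sigma_{il3}\}$. Since $\sum_tw_t=0$, it is invariant under $R$, and hence under $\Sigma$. The columns of $\Sigma$ indexed by $u^\sigma$ and $a^\sigma_i$ therefore lie in $T^\sigma$. No pair of $S$ joins the two sides. So at crossing pairs, both $\Sigma$ and $\Sigma X\Sigma$ vanish for every $X$ supported on $S$.

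This proves (a), and all of (b) except the lower bound. We also record a consequence of Lemma 6(a), valid in both models:
$$|D^\circ-\operatorname{sign}(R)|\le O(k)\,B.\tag{4}$$
The error is $O(ck)$ on the diagonal, $O(c\sqrt k)$ on tree edges, and $O(c)$ on edges within blocks.

**The second-order certificate in Model I.** Let $x=\Sigma e_{u^1}\in T^1$. By (3), its entries are $O(c/\sqrt k)$ on children and $c^2/k+O(c^3/k)$ on grandchildren. By (4), at each middle vertex,
$$(D^\circ x)_{m_{jl}}=\sum_{i,t}\big(\operatorname{sign}w_t+O(c)\big)\frac{c^2+O(c^3)}{k}=-c^2+O(c^3).$$
At a grandchild $b$ of side 1,
$$|(D^\circ x)_b|\le O(1+c\sqrt k)\,\frac{c}{\sqrt k}+O(ck)\,\frac{c^2}{k}=O(c^2).$$
The vector $D^\circ x$ vanishes on side 2.

Let $v^1$ be the projection of $D^\circ x$ on $(T^1\oplus T^2)^\perp$. It agrees with $D^\circ x$ on the middle vertices. Its other nonzero entries lie on grandchildren of side 1 and are $O(c^2)$. Thus $\|v^1\|_2=O(c^2k)$. Define $v^2$ in the same way from $u^2$. The two supports overlap only on the $k^2$ middle vertices, so $\langle v^1,v^2\rangle=c^4k^2(1+O(c))$.

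The spaces $T^1$, $T^2$ and $(T^1\oplus T^2)^\perp$ are invariant under $\Sigma$, and $\|\Sigma-I\|=O(c)$. Therefore
$$(\Sigma D^\circ\Sigma D^\circ\Sigma)_{u^1u^2}=\langle v^1,\Sigma v^2\rangle=c^4k^2(1+O(c)).$$
This proves (b).

**The first-order bias in Model II.** Let $e^\sigma_0,e^\sigma_1,e^\sigma_2$ be the normalized indicator vectors of the root, the children and the grandchildren of side $\sigma$. The block edges annihilate these six vectors, and their span is invariant under $R$. On this span, $\Sigma=G\oplus G+O(\theta\sqrt k)$, where
$$G=\begin{pmatrix}1&-c&0\\-c&1&-\sqrt3c\\0&-\sqrt3c&1\end{pmatrix}^{-1}.$$
Up to factors $1+O(c^2)$, we have $G_{00}=G_{11}=1$, $G_{01}=c$, $G_{12}=\sqrt3c$ and $G_{02}=\sqrt3c^2$.

Put $X_{qr}=\langle e^1_q,D^\circ e^2_r\rangle$. By the support of $D^\circ$, only $X_{00},X_{01},X_{10},X_{22}$ can be nonzero. By (4) and $(\sum_t\operatorname{sign}w_t)^2=1$,
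$$X_{22}=\tfrac k3(1+O(c)).$$
All crossing pairs belong to $S$, so $\Sigma D^\circ\Sigma=-Z$ on them. Moreover $\|D^\circ\|=O(k)$ and $\theta\le c/k$. It follows that $(GXG)_{qr}=O(\sqrt k)$ for $(q,r)=(0,0),(0,1),(1,0)$.

Write $y=X_{01}+X_{10}$. The first equation and the sum of the other two read
$$X_{00}+cy+3c^4X_{22}=O(\sqrt k),\qquad 2cX_{00}+y+6c^3X_{22}=O(\sqrt k),$$
where each coefficient is exact up to a factor $1+O(c^2)$. Eliminating $y$ gives
$$D^\circ_{u^1u^2}=X_{00}=3c^4(1+O(c^2))X_{22}+O(\sqrt k)=c^4k(1+O(c)),$$
because $k\ge c^{-10}$. This proves (c). ∎

## D Proofs of Theorems 4 and 5

Theorem 4(i) follows from Theorem 3 with $M=3/2$ and $\alpha=1/2$. Indeed, Proposition 1(b) gives $\kappa\le K=O(k_*)$, and $k_*\le1/\theta$.

### D.1 A common reduction

Fix $c$ as in Proposition 8, and then a small absolute constant $\delta\ll c^6$. Take $c^{-10}\le k\le\delta c/\theta$, so that $\theta\le\delta\omega$. Let $\Theta$ be the direct sum of:

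- Model I or Model II;
- a single edge with $R=\theta$;
- isolated vertices of unit variance, to reach dimension $p$.

Entries of $\Sigma X\Sigma$ between different components vanish when $X$ is supported on $S$. Hence $\Theta\in\mathcal W(p,6k,\theta)$. We call the first two components the *core*.

Let $\tau=\sqrt{\log p/n}\le1$, and assume $p\ge k^C$. With probability at least $1-Cp^{-1/C}$, both of the following hold.

1. *On the core, $|\hat\Sigma-\Sigma|\le\delta\tau/2$.* This follows from (1) and a union bound over $O(k^4)$ entries.
2. *Two isolated vertices $i\neq j$ satisfy $|\hat\Sigma_{ij}|\ge\tau/2$.* Fix an isolated vertex $i$. Its data vector has squared norm at least $n/4$, except with probability $e^{-n/4}\le p^{-1/4}$. Given this vector, at least $p/2$ entries $\hat\Sigma_{ij}$ are independent centered Gaussians of standard deviation at least $1/(2\sqrt n)$. The largest exceeds $\tau/2$ except with probability $\exp(-p^{1/3})$.

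Work on this event, and suppose that $\hat\Theta_\lambda$ has support $S$ for some $\lambda>0$. Then $\hat\Theta_\lambda^{-1}$ is block diagonal. By (KKT) and item 2, $\lambda\ge\tau/2$. So the noise on the core is at most $\delta\lambda$.

On the single edge, the off-diagonal entries of $\hat\Theta_\lambda$ and its inverse have opposite signs. Then (KKT) gives $\lambda<|\hat\Sigma_{ij}|\le2\theta+\delta\lambda$. Altogether,
$$\tau/2\le\lambda\le4\theta\le4\delta\omega.\tag{5}$$
Lemma 6(b) applies to the model block. By uniqueness in (O), the restriction $\Delta$ of $\hat\Theta_\lambda-\Theta$ to this block satisfies
$$\|\Delta\|_B\le\frac{3\lambda}{2\omega}<1,\qquad\|\Delta+\lambda\Gamma^{-1}\Pi\hat Z\|_B\le\frac{6\delta\lambda}{\omega}.\tag{6}$$

### D.2 Proof of Theorem 4(ii)

Use Model II with $k=\lfloor\min(d/6,\delta c/\theta)\rfloor\asymp k_*$. If $\hat\Theta_\lambda$ is sign consistent, then $\Pi\hat Z=Z$. Since $B_{u^1u^2}=c$, (6) and Proposition 8(c) give
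$$\Delta_{u^1u^2}\ge\lambda k\,(c^4/2-6\delta)\ge c^4k\lambda/4.$$
But $\Theta_{u^1u^2}=-\theta$, so sign consistency requires $\Delta_{u^1u^2}<\theta$. With (5), this gives $\tau<8\theta/(c^4k)$. Equivalently, $n>c^8k^2\theta^{-2}\log p/64$, which contradicts the hypothesis for $C$ large. ∎

### D.3 Proof of Theorem 5

Use Model I with $k=\lfloor\delta c/\theta\rfloor$. By Lemma 6(a), $|D^\circ_{ij}|\le2|\Theta_{ij}|/\omega\le2|\Theta_{ij}|/\theta$ on its edges. On the single edge, $|D^\circ_{ij}|=1+\theta^2\le2$.

**(i)** Suppose that $\hat\Theta_\lambda$ has support $S$. Here $B=|\Theta|$ on edges, so (6) shows that signs are preserved and $\Pi\hat Z=Z$. Since $\|B\|\le1/50$,
$$\|\Delta\|\le\lambda/\omega,\qquad\|\lambda D^\circ\|\le\lambda/\omega,\qquad\|\Delta-\lambda D^\circ\|\le\delta\lambda/\omega.$$
Expand $(\Theta+\Delta)^{-1}$ at the pair $(u^1,u^2)$. By Proposition 8(b), the terms of order zero and one vanish. Using $\lambda/\omega\le4\delta$,
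$$(\hat\Theta_\lambda^{-1})_{u^1u^2}=(\Sigma\Delta\Sigma\Delta\Sigma)_{u^1u^2}+O(\|\Delta\|^3)=\lambda^2z'_{u^1u^2}+O\Big(\frac{\delta\lambda^2k^2}{c^2}\Big)\ge\frac{c^4k^2\lambda^2}4.$$
By (KKT), the left side is at most $\lambda+|\hat\Sigma_{u^1u^2}|\le2\lambda$. So $\tau/2\le\lambda\le8/(c^4k^2)$, that is, $n\ge c^8k^4\log p/256$. Since $k\asymp1/\theta$, this contradicts the hypothesis for $C$ large.

**(ii)** Let $\lambda=\theta/5$. By (1), with probability at least $1-1/p$,
$$\|\hat\Sigma-\Sigma\|_\infty\le\lambda/16,\qquad\|\hat\Sigma\Theta-I\|_\infty\le\lambda/16.$$
Fix a vertex $r$ with neighborhood $N$, so that $|N|\le1/\theta$. The true regression vector is $Re_r$. At $Re_r+\eta$, the gradient of the loss in the coordinates $j\ne r$ is $\hat\Sigma\eta-\xi$, where $\xi=\hat\Sigma\Theta e_r$ and $|\xi_j|\le\lambda/16$.

Model I is bipartite, and no crossing pair has a common neighbor. So distinct vertices of $N$ form tame non-edges, on which $|\Sigma_{ij}|\le2\varepsilon\omega$. It follows that the row sums of $|\Sigma_{NN}-I|$ are at most $1/4$. This also holds on the single edge. The row sums of $|\hat\Sigma_{NN}-\Sigma_{NN}|$ are at most $1/80$. Hence $\hat\Sigma_{NN}^{-1}$ has $\ell_\infty$ operator norm at most $3/2$.

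Define $\eta$, supported on $N$, by $\hat\Sigma_{NN}\eta_N=\xi_N-\lambda\operatorname{sign}(R_{Nr})$. Then $\|\eta\|_\infty\le2\lambda<\theta$, so $Re_r+\eta$ has the correct signs. Also $\|(\hat\Sigma-\Sigma)\eta\|_\infty\le\lambda/40$. For $j\notin N\cup\{r\}$, Proposition 2 gives
$$|(\hat\Sigma\eta-\xi)_j|\le\frac12\Big(\frac{17\lambda}{16}+\frac\lambda{40}\Big)+\frac\lambda{40}+\frac\lambda{16}<\lambda.$$
The optimality conditions hold strictly outside $N$, and $\hat\Sigma_{NN}$ is invertible. Therefore $Re_r+\eta$ is the unique Lasso solution. ∎
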